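# Four loop renormalization of QCD in the two parameter Curci-Ferrari gauge

Claude

*Autonomous unpublished manuscript*

**Abstract.** We renormalize Quantum Chromodynamics (QCD) to four loops in the $\overline{\rm MS}$ scheme, for an arbitrary colour group, in the full two parameter family of BRST and anti-BRST invariant covariant gauges. The linear covariant and Curci-Ferrari gauges are two lines in this family. Elsewhere only one loop results were available. We show that the $L$ loop field anomalous dimensions are polynomials of degree at most $L$ in the gauge parameters, and that the terms of top degree come from a principal chiral model in superspace with a Wess-Zumino term. This reduces the four loop problem to two new coefficients, which we evaluate analytically. As a corollary we obtain part of the five loop anomalous dimensions in the Curci-Ferrari gauge.

## 1 Introduction.

A covariant gauge fixing of Yang-Mills theory need not be of Faddeev-Popov type. Curci and Ferrari constructed a renormalizable Lagrangian with a quartic ghost interaction and two free parameters [1]. Baulieu and Thierry-Mieg later showed that the most general gauge fixing with both Becchi-Rouet-Stora-Tyutin (BRST) and anti-BRST invariance has two parameters [2]. One of them, $\alpha$, multiplies the longitudinal gluon propagator. The other, $\lambda$, measures the asymmetry between ghost and antighost. The line $\lambda=\alpha$ is the linear covariant gauge, and $\lambda=0$ is what is usually called the Curci-Ferrari gauge [1,3].

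The renormalization is well developed on these two lines. In the linear gauge the full $\alpha$ dependence is known at four loops [4,5,6] and at five loops [7]. The Curci-Ferrari gauge was renormalized at three loops in [8] and at four loops by Gracey in [9], where its use for a six loop $\beta$-function computation is also discussed. For general $\lambda$ the anomalous dimensions are, to our knowledge, known only at one loop [2,10,11].

The aim of this article is to extend the four loop $\overline{\rm MS}$ renormalization of [9] to the whole $(\alpha,\lambda)$ plane. We show that the two known lines determine the plane through three loops. At four loops they determine everything except the $\lambda^4$ terms of the gluon and quark anomalous dimensions. These terms belong to the pure gauge model, in which the gluon has no transverse part. That model was related to the two dimensional chiral model at $\lambda=0$ by Hata and Kugo [12], and a superfield form of the $\lambda=0$ gauge fixing appears in [13]. We identify $\lambda$ as the coefficient of a Wess-Zumino term in the Grassmann directions. So few graphs then contribute that they can be evaluated by hand.

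The article is organized as follows. Section 2 introduces the Lagrangian and two identities for the gauge parameters. Section 3 derives the degree bound and the superspace model, whose four loop graphs are computed in Section 4. The results are given in Section 5, their five loop consequences in Section 6 and concluding remarks in Section 7. Appendix A has the expressions for an arbitrary colour group and Appendix B the integrals.

## 2 Background.

We work in Euclidean space of dimension $d=4-2\epsilon$, with $[X,Y]^a=f^{abc}X^bY^c$, $D_\mu=\partial_\mu+g[A_\mu,\cdot\,]$ and $a=g^2/(16\pi^2)$. The BRST and anti-BRST operators act as

$$
\begin{aligned}
sA_\mu&=D_\mu c, & sc&=-\tfrac12 g[c,c], & s\bar c&=B, & sB&=0,\\
\bar sA_\mu&=D_\mu\bar c, & \bar s\bar c&=-\tfrac12 g[\bar c,\bar c], & \bar sc&=\bar B\equiv-B-g[\bar c,c], & \bar s\bar B&=0,
\end{aligned}\tag{2.1}
$$

and as gauge transformations on the $N_f$ massless quarks. To the gauge invariant Lagrangian we add

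$$
L_{\rm gf}=-\tfrac12 s\bar s\,(A_\mu\!\cdot\!A_\mu)-\tfrac12\alpha_1B^2-\tfrac12\alpha_2\bar B^2 .\tag{2.2}
$$

With $\alpha=\alpha_1+\alpha_2$, $\lambda=\alpha_1-\alpha_2$ and $b=\frac12(B-\bar B)$ this is

$$
L_{\rm gf}=b\cdot\partial_\mu A_\mu+\tfrac12(\partial_\mu\bar c\cdot D_\mu c+D_\mu\bar c\cdot\partial_\mu c)-\tfrac12\alpha b^2+\tfrac12\lambda g\,b\cdot[\bar c,c]-\tfrac18\alpha g^2[\bar c,c]^2 .\tag{2.3}
$$

The parameter $\xi$ of [10] is given by $\lambda=\alpha(1-2\xi)$.

We take from [2] that the theory is multiplicatively renormalizable with both symmetries preserved. That is, the Green's functions are made finite by

$$
A_{\rm o}=\sqrt{Z_A}\,A,\quad (c_{\rm o},\bar c_{\rm o})=\sqrt{Z_c}\,(c,\bar c),\quad \psi_{\rm o}=\sqrt{Z_\psi}\,\psi,\quad g_{\rm o}=\mu^\epsilon Z_g\,g\tag{2.4}
$$

together with a choice of $\alpha_{\rm o}$ and $\lambda_{\rm o}$. Moreover $s=\sigma s_R$ and $\bar s=\bar\sigma\bar s_R$, where the $s_R$ and $\bar s_R$ variations of renormalized fields are finite operators at separated points. All the constants are minimal, so any finite product of them equals its tree value. As usual $Z_g$ is independent of the gauge parameters.

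With the conventions of [9] we define

$$
\gamma_\phi=\frac{d\ln Z_\phi}{d\ln\mu^2},\qquad (\beta,\beta_\alpha,\beta_\lambda)=\frac{d(a,\alpha,\lambda)}{d\ln\mu^2}
$$

for $\phi\in\{A,c,\psi\}$. When $B$ is kept as a field the Feynman rules are polynomial in $\alpha$ and $\lambda$, and hence so are these functions at each order. The map $c\to\bar c$, $\bar c\to-c$ only reverses the sign of $\lambda$ in (2.3). Therefore each $\gamma_\phi$ is even in $\lambda$.

The running of the gauge parameters follows from three observations.

First, $\delta S/\delta B=\partial\!\cdot\!A-\alpha_1B+\alpha_2\bar B$. At separated points this gives

$$
\partial\!\cdot\!A=\sqrt{Z_c/Z_A}\,\big(\sigma\alpha_{1{\rm o}}\,s_R\bar c-\bar\sigma\alpha_{2{\rm o}}\,\bar s_Rc\big).
$$

All three operators are finite. The two on the right are independent at tree level, since their difference couples to one gluon and their sum only to a ghost pair. By induction on the loop order both coefficients are finite, so

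$$
\sigma\alpha_{1{\rm o}}=\sqrt{Z_A/Z_c}\;\alpha_1,\qquad \bar\sigma\alpha_{2{\rm o}}=\sqrt{Z_A/Z_c}\;\alpha_2 .\tag{2.5}
$$

Second, the two symmetries give $\langle BB\rangle=\langle\bar B\bar B\rangle=0$. The bare Dyson-Schwinger equations are then

$$
\langle\partial\!\cdot\!A\;B\rangle+\alpha_2\langle\bar BB\rangle=\delta(x-y),\qquad \langle\partial\!\cdot\!A\;\bar B\rangle-\alpha_1\langle B\bar B\rangle=-\delta(x-y).
$$

Eliminating the mixed correlator shows that the bare function $\langle A_\mu\,(\alpha_1B+\alpha_2\bar B)\rangle$ is exactly $\lambda_{\rm o}\,\partial_\mu\Box^{-1}$. By (2.5) it is also $Z_A$ times a finite function, so $\lambda_{\rm o}/Z_A$ is finite.

Third, consider a gauge transformation with parameter $\eta(x)$ under which $c$, $\bar c$ and $B$ rotate. It commutes with $s$ and $\bar s$ and changes the action by $-\int\partial_\mu\eta\cdot s\bar sA_\mu$. Thus $s\bar sA_\mu/g$ is a colour current [14]. The flux of the bare function $\langle s\bar sA_\mu(x)\,\psi(y)\bar\psi(z)\rangle$ through a small sphere about $y$ is then $g_{\rm o}$ times a generator acting on $\langle\psi\bar\psi\rangle$. Moving $s$ onto the quarks shows that at separated points this function is $\sigma\bar\sigma\sqrt{Z_A}\,Z_\psi$ times a finite one. Hence $\sigma\bar\sigma\sqrt{Z_A}=Z_g$.

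Together these give

$$
\lambda_{\rm o}=Z_A\lambda,\qquad \alpha_{\rm o}^2-\lambda_{\rm o}^2=\frac{Z_A^{3/2}}{Z_gZ_c}\,(\alpha^2-\lambda^2).\tag{2.6}
$$

At $\lambda=0$ the second relation is the identity of [15,16] used in [9]. Differentiating (2.6) we find

$$
\beta_\lambda=-\lambda\gamma_A,\qquad \beta_\alpha=-\alpha\gamma_A+(\alpha^2-\lambda^2)\,\omega,\qquad 4\alpha\,\omega\equiv\gamma_A+2\gamma_c-\frac{\beta}{a}.\tag{2.7}
$$

Since $\beta_\alpha$ is a polynomial at each order, so is $\omega$. It therefore suffices to find $\gamma_A$, $\omega$ and $\gamma_\psi$.

## 3 Pure gauge limit.

Set $\mathcal A=gA$, $C=gc$, $\bar C=g\bar c$ and $\mathcal B=gB$, so that $g$ drops out of (2.1). The replacement

$$
g^2\to tg^2,\quad (\alpha,\lambda)\to(\alpha,\lambda)/t,\quad (C,\bar C)\to\sqrt t\,(C,\bar C),\quad \mathcal B\to t\mathcal B\tag{3.1}
$$

leaves $L_{\rm gf}$ unchanged and divides the Yang-Mills term by $t$. Now insert the Faddeev-Popov identity for the Landau gauge and write $\mathcal A_\mu=U^{-1}(\partial_\mu+\hat{\mathcal A}_\mu)U$ and $\psi=U^{-1}\hat\psi$, with $\hat{\mathcal A}$ transverse. The action becomes Landau gauge QCD for $\hat{\mathcal A}$ and $\hat\psi$ at coupling $tg^2$, plus the $t$ independent term $L_{\rm gf}$ for $U$, $C$, $\bar C$ and $\mathcal B$.

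At each order in $g^2$, every bare Green's function of $\mathcal A$, $C$, $\bar C$ and $\psi$ is therefore a polynomial in $t$. At $t=0$ it is that of the pure gauge model $\hat{\mathcal A}=0$. No infrared poles arise, since these are the Green's functions of the original theory.

The quantities $Z_A$, $Z_c$, $Z_\psi$, $t\alpha_{\rm o}$ and $t\lambda_{\rm o}$ are fixed uniquely, order by order, by the finiteness of $\langle c\bar c\rangle$, $\langle\psi\bar\psi\rangle$ and the longitudinal parts of $\langle AA\rangle$ and $\langle Ac\bar c\rangle$. The last has two independent tree structures, proportional to $\alpha$ and $\lambda$. None of these tree terms depends on $t$, and $Z_g$ is a series in $tg^2$. By induction the five quantities contain no negative power of $t$, and at $t=0$ they are the minimal constants of the pure gauge model.

A term $a^L\alpha^i\lambda^j$ scales as $t^{L-i-j}$. Consequently *the $L$ loop term of each $\gamma_\phi$ has degree at most $L$ in $(\alpha,\lambda)$, and its part of degree $L$ is given by the pure gauge model.* By (2.7) the $L$ loop term of $\omega$ has degree at most $L-1$.

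To compute in this model put $sU=UC$ and $\bar sU=U\bar C$. Then $U=e^\varphi$ is a superfield and $-s\bar s$ is the integral over two Grassmann coordinates. From (2.1),

$$
s\bar s(\bar C\cdot C)=\tfrac12(\mathcal B^2+\bar{\mathcal B}^2).
$$

Under $\delta U=U\eta$ one has $\delta\mathcal B=s(\bar s\eta+[\bar C,\eta])$ and $\delta\bar{\mathcal B}=\bar s(s\eta+[C,\eta])$, which give

$$
\tfrac12\,\delta(\bar{\mathcal B}^2-\mathcal B^2)=s\bar s\,(\eta\cdot[\bar C,C]).
$$

This is the variation of a Wess-Zumino term. Integrating it along the path $e^{u\varphi}$, $0\le u\le1$, we obtain

$$
g^2L_{\rm gf}=-s\bar s\left[\tfrac12\,\partial_\mu\varphi\cdot h(z)\,\partial_\mu\varphi+\tfrac12\alpha\,\bar s\varphi\cdot h(z)\,s\varphi+\lambda\,\bar s\varphi\cdot\frac{\sinh z-z}{z^2}\,s\varphi\right],\tag{3.2}
$$

where $z={\rm ad}\,\varphi$ and $h(z)=2(\cosh z-1)/z^2$.

Each line carries a momentum $p$ and Grassmann momenta $\kappa,\bar\kappa$. The propagator is $g^2/(p^2-\alpha\bar\kappa\kappa)$, and each loop has an extra integral with $\int d^2\kappa\,\bar\kappa\kappa=1$. Let $\langle ij\rangle=\bar\kappa_i\kappa_j-\bar\kappa_j\kappa_i$, and let $X^a$ be the real adjoint generators, with $X^aX^a=-C_A$. Apart from a factor $1/g^2$, the vertices needed at $\alpha=0$ are

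$$
\begin{aligned}
V_3&=\tfrac12\lambda f^{123}\langle12\rangle,\qquad V_4=-\tfrac1{12}\sum_{3\ \rm pairings}f^{12e}f^{34e}\,(p_1-p_2)\cdot(p_3-p_4),\\
V_5&=-\tfrac{\lambda}{120}\sum_{i<j}\langle ij\rangle\sum_{{\rm perms\ of}\ klm}(X^kX^lX^m)_{ij}.
\end{aligned}\tag{3.3}
$$

The power counting is that of a two dimensional sigma model, so the standard renormalization argument applies [17,18]. Up to a redefinition of $\varphi$, the symmetries allow only a rescaling of each of the three terms in (3.2). The operators $U$, $U^{-1}\partial_\mu U$, $C$ and $\bar C$ renormalize multiplicatively.

Let $Z_\perp$ multiply the first term of (3.2), and let $Z_U$ be the constant for $U$ in the quark representation. Absorbing $Z_\perp$ into the ghosts restores the form (2.2), so this is a minimal renormalization of the pure gauge model. The Noether current $Z_\perp U^{-1}\partial_\mu U$ is finite. By the uniqueness established above, the top degree terms satisfy

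$$
Z_A=Z_\perp^{-2},\qquad Z_\psi=Z_U^2 .\tag{3.4}
$$

Both constants can be read from vacuum graphs. Let $KR'$ denote the pole part of a graph after its subdivergences have been subtracted. Then $Z_U^{-1}=1-\mathcal U_R$, where $\mathcal U_R$ is the sum of $KR'$ over graphs with one insertion of ${\rm tr}_R\,U/N_R$ in the representation $R$.

For $Z_\perp$ we replace $U$ by $e^{x\cdot v/2}\,Ue^{x\cdot v/2}$, with constant commuting $v_\mu$. This background solves the field equations, so redefinitions of $\varphi$ do not contribute. It adds

$$
v_\mu\cdot\frac{\sinh z}{z}\,\partial_\mu\varphi+\tfrac14\,v_\mu\cdot(1+\cosh z)\,v_\mu\tag{3.5}
$$

to the bracket in (3.2). The second term is an insertion of $U$ in the adjoint representation. By the Jacobi identity the first term has the cubic vertex

$$
V_v=\tfrac12f^{123}\,(p_1\!\cdot\!q_2-p_2\!\cdot\!q_1),\tag{3.6}
$$

where $q_{i\mu}$ is the action of $-i\,{\rm ad}\,v_\mu$ on leg $i$. If $\frac12v^2\mathcal J$ is the sum of $KR'$ over graphs with two vertices linear in $v$, then $Z_\perp=1-\frac12\mathcal U_A+\mathcal J$. At $L$ loops the top degree terms are therefore

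$$
\gamma_\psi=-2L\,{\rm Res}\,\mathcal U_F,\qquad \gamma_A=-L\,{\rm Res}\,\mathcal U_A+2L\,{\rm Res}\,\mathcal J,\tag{3.7}
$$

where Res is the coefficient of $1/\epsilon$.

As an example, a bubble of two $V_3$ vertices has the same effect on a line as the first order term in $\alpha$, with

$$
\alpha\to\tfrac14aC_A\lambda^2\,\Pi_1(p),\qquad \Pi_1(p)=(p^2)^{-\epsilon}/\epsilon .\tag{3.8}
$$

At two loops and $\alpha=0$ this gives $\mathcal U_R=-\frac18C_RC_A\lambda^2a^2\Delta_2$, with $\Delta_2=-1/(2\epsilon^2)+1/(2\epsilon)$. Then (3.7) yields $\frac14C_FC_A\lambda^2a^2$ and $\frac18C_A^2\lambda^2a^2$. At $\lambda=\alpha$ these are the known differences between the linear and Curci-Ferrari gauges.

## 4 Four loop graphs.

We now set $\alpha=0$ and omit the overall factor $a^4\lambda^4$. We write $d_{RA}=d_R^{abcd}d_A^{abcd}/N_R$.

The Grassmann integrals require exactly four Wess-Zumino vertices. Each supplies a two-form $\Omega_i$ on the four dimensional space of loop momenta. The integral of $\exp\sum t_i\Omega_i$ is the square of a Pfaffian, so the Grassmann factor of a graph is

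$$
2\,\big[(12)(34)+(13)(24)+(14)(23)\big],\qquad (ij)=\Omega_i\wedge\Omega_j .\tag{4.1}
$$

This number is independent of $\epsilon$ and commutes with the subtractions. A factor $(ij)$ vanishes if some cycle avoids both vertices, or if they are adjacent and cubic. Hence every cycle must pass through at least two Wess-Zumino vertices. In addition the valences $n$ of a four loop graph obey $\sum(n/2-1)=3$.

We begin with $\mathcal U_R$. The valence condition leaves three cases:

1. the operator $\varphi^4$ with four $V_3$;
2. the operator $\varphi^2$ with $V_4$ and four $V_3$;
3. the operator $\varphi^2$ with $V_5$ and three $V_3$.

Inserting $\varphi^2$ multiplies a vacuum integrand by $-(C_R/N_A)\mathcal D$, where $\mathcal D$ is the sum of $1/k^2$ over its lines.

In the first two cases the cycle condition joins the quartic vertex once to each cubic vertex. The cubic vertices then form a square or two bubbles. In the third case they form a chain, or a bubble and an isolated vertex. The graphs with bubbles factorize at one vertex. Their counterterms are products of two pole terms and have no simple pole.

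The square gives the wheel, which in dual coordinates $y_{ij}=y_i-y_j$ is

$$
W=\big(y_{10}^2\,y_{20}^2\,y_{30}^2\,y_{40}^2\;y_{12}^2\,y_{23}^2\,y_{34}^2\,y_{41}^2\big)^{-1}.
$$

Its symmetry factor is $\frac18$ and (4.1) equals $-2$, so its rim contributes $-\frac18{\rm tr}(X^1X^2X^3X^4)$. The first case is therefore $-d_{RA}W/64$.

In the second case each of the two planar pairings in $V_4$ has colour factor $-\frac14C_A^3N_A$, and the crossed one vanishes. The planar numerators add to $2\sum p_i^2-3y_{24}^2-3y_{13}^2$, where the $p_i$ are the spoke momenta. Using the symmetry of the wheel, the vacuum graph is

$$
C_A^3N_A\left(\frac{y_{24}^2}{512}-\frac{p_1^2}{384}\right)W.\tag{4.2}
$$

In the third case the chain gives the wheel with one spoke contracted, $p_1^2W$. The factor (4.1) is $\pm2$ for the four terms of $V_5$ in which $i$ and $j$ lead to opposite ends of the chain, and zero otherwise. These four terms contribute equally, with colour factor

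$$
\sum_{\rm perms}{\rm tr}\big(X^aX^bX^c\,X^{\pi(a)}X^{\pi(b)}X^{\pi(c)}\big)=-\big(1+\tfrac12+\tfrac12+\tfrac14+\tfrac14+0\big)C_A^3N_A .
$$

The symmetry factor is $\frac18$ and the cubic vertices give another $\frac18$. The vacuum graph is thus $+C_A^3N_A\,p_1^2W/384$.

After $\mathcal D$ is applied this cancels the second term of (4.2), except for the insertion on the contracted spoke itself. Up to the factorized graphs,

$$
\mathcal U_R=-KR'\left[\frac{d_{RA}}{64}\,W+C_RC_A^3\left(\frac{\mathcal D\,y_{24}^2W}{512}-\frac{W}{384}\right)\right].\tag{4.3}
$$

Here $KR'W=5\zeta_5/\epsilon$, and Appendix B shows that

$$
KR'\big[\mathcal D\,y_{24}^2W\big]=-\frac1{2\epsilon^4}+\frac8{3\epsilon^3}-\frac{37}{6\epsilon^2}+\frac1\epsilon\left(\frac{16}3-2\zeta_3+10\zeta_5\right).\tag{4.4}
$$

We turn to $\mathcal J$, where all six vertices must be cubic. There are five bridgeless cubic graphs on six vertices. The ring of three bubbles violates the cycle condition, which leaves four.

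Averaging over the direction of $v$ gives each graph a factor $2/(dN_A)$. In the colour graph, $q_iq_j$ then becomes $C_A$ for a single line and $-\frac12C_A$ for two lines entering the same vertex.

*(a) The sunset with bubbles on two lines.* The $V_v$ are the two sunset vertices, and their product is $\frac18C_A^2N_A(p_1^2+p_2^2+p_3^2)$. With the symmetry factor $\frac3{12}$ and (3.8),

$$
\mathcal J_a=\frac{C_A^4}{256}\,KR'\,\frac1d\int\frac{(p_1^2+p_2^2+p_3^2)\,\Pi_1(p_1)\Pi_1(p_2)}{p_1^4\,p_2^4\,p_3^2}.\tag{4.5}
$$

*(b) The tetrahedron with a bubble on one line.* The $V_v$ must be the two ends of that line. The symmetry factor is $\frac6{24}$, the four vertices give $2^{-4}$, the colour factor is $\frac12C_A^3N_A$ and the remaining Grassmann integral is $-2$. The other five lines form the two loop self-energy with a central line. Its numerator is $-(\frac14\sum k_{\rm outer}^2-\frac12k_{\rm central}^2)$. Calling this integral $-\Pi_2(p)$,

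$$
\mathcal J_b=\frac{C_A^4}{128}\,KR'\,\frac1d\int\frac{\Pi_1(p)\,\Pi_2(p)}{p^4}.\tag{4.6}
$$

*(c) The prism.* Label the triangular faces $N,S$ and the square faces $1,2,3$. Use dual coordinates $y$ for the momenta and $u$ for the charges $q$. The vertex (3.6) between faces $i,j,k$ is then proportional to $y_{ij}u_{jk}-y_{jk}u_{ij}$. The planar colour factor is $\mathcal C=-\frac14C_A^3N_A$. In units of $C_A\mathcal C$, inserting $u_{ij}^2$ gives $1$ for each line, and we call its value $\rho$ for $u_{NS}^2$.

One $V_v$ must lie on each triangle. Put $Y=-y_{N2}\cdot y_{S2}$ and identify numerators related by symmetry.

- If the $V_v$ are the ends of one rung (three ways), (4.1) is $-2$ and the numerator is $\frac12(\rho-1)y_{12}^2+Y$.
- Otherwise (six ways), (4.1) is $+2$ and the numerator is $-\frac14\rho\,y_{12}^2-\frac12Y$.

The sum is $(3-6\rho)y_{12}^2-12Y$.

To find $\rho$, note that in (3.6) the momentum of one leg multiplies $\frac14\{X^i,X^j\}$, up to a phase, where $i,j$ are the other two legs. The two ends of a rung then give $(\frac34-\frac12\rho)C_A\mathcal C=-\frac12(T_1+T_2)$, where

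$$
\begin{aligned}
T_1&={\rm tr}(X^aX^bX^cX^d)\,{\rm tr}(X^aX^bX^cX^d)=N_A\big(d_{AA}+\tfrac1{12}C_A^4\big),\\
T_2&={\rm tr}(X^aX^bX^cX^d)\,{\rm tr}(X^aX^cX^bX^d)=N_A\big(d_{AA}-\tfrac1{24}C_A^4\big).
\end{aligned}
$$

Hence $\rho=\frac43-8d_{AA}/C_A^4$.

The graph has no subdivergences, so its prefactor can be taken at $d=4$. It is $\frac12\cdot\frac1{12}\cdot2^{-6}\,C_A\mathcal C/N_A=-C_A^4/6144$. The numerator $y_{12}^2$ gives the wheel, and $Y$ gives $-3\zeta_3/(2\epsilon)$ by Appendix B. Thus

$$
\mathcal J_c=\frac1{256\,\epsilon}\left[\left(\frac{25}{24}\zeta_5-\frac34\zeta_3\right)C_A^4-10\zeta_5\,d_{AA}\right].\tag{4.7}
$$

*(d) The graph $K_{3,3}$.* The $V_v$ must be adjacent, so the symmetry factor is $\frac9{72}$. The colour factor of $K_{3,3}$ itself vanishes. Only the term with the squared momentum of the line joining the $V_v$ then survives, and it contracts the graph to the wheel. The rim gives $-\frac18$, and the two anticommutators give $\frac1{16}\cdot4T_2$. Thus

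$$
\mathcal J_d=-\frac{5\zeta_5}{512\,\epsilon}\left(d_{AA}-\frac1{24}C_A^4\right).\tag{4.8}
$$

Adding the values of (4.5) and (4.6) from Appendix B,

$$
\mathcal J=\frac{C_A^4}{256}\left[-\frac1{8\epsilon^4}+\frac1{3\epsilon^3}-\frac7{24\epsilon^2}+\frac1\epsilon\left(-\frac5{12}-\frac58\zeta_3+\frac{55}{48}\zeta_5\right)\right]-\frac{25\zeta_5}{512\,\epsilon}\,d_{AA}.\tag{4.9}
$$

Let $k_\phi$ be the coefficient of $a^4\lambda^4$ in $\gamma_\phi$. Equations (3.7), (4.3), (4.4) and (4.9) give

$$
\boxed{\begin{aligned}
k_A&=\left(\frac{11}{384}-\frac9{256}\zeta_3+\frac{95}{1536}\zeta_5\right)C_A^4-\frac5{64}\zeta_5\,d_{AA},\\
k_\psi&=\left(\frac1{12}-\frac1{32}\zeta_3+\frac5{96}\zeta_5\right)C_FC_A^3+\frac58\zeta_5\,d_{FA}.
\end{aligned}}\tag{4.10}
$$

Setting $\alpha=0$ in the last relation of (2.7) gives $k_c=-\frac12k_A$.

The higher poles provide a check. The renormalization group predicts them from the three loop functions of the next section, which do not involve (4.10). For the part of $\mathcal U_R$ linear in $C_R$ the prediction is

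$$
C_RC_A^3\left[\frac1{512\epsilon^4}-\frac{11}{1536\epsilon^3}+\frac5{384\epsilon^2}\right].
$$

The factorized graphs of the three cases contribute $(1+8-6)\,C_RC_A^3\Delta_2^2/768$ to this part. Adding (4.3) reproduces all three predicted poles. The three higher poles of (4.9) also equal their predicted values. Graphs (c) and (d) have only simple poles and are not tested in this way.

## 5 $\overline{\rm MS}$ scheme results.

Through four loops $\gamma_\phi$ is even in $\lambda$ and has degree at most four. It is therefore fixed by $k_\phi$ and by its values $\gamma_\phi^{\rm CF}$ at $\lambda=0$ and $\gamma_\phi^{\rm lin}$ at $\lambda=\alpha$:

$$
\gamma_\phi(a,\alpha,\lambda)=\gamma_\phi^{\rm CF}+\frac{\lambda^2}{\alpha^2}\big(\gamma_\phi^{\rm lin}-\gamma_\phi^{\rm CF}\big)+\lambda^2(\lambda^2-\alpha^2)\,k_\phi\,a^4+O(a^5).\tag{5.1}
$$

The same formula holds for $\omega$ without the last term. Together with (2.7) and (4.10), this is the complete four loop renormalization of the fields and both gauge parameters.

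We take $\gamma_\phi^{\rm CF}$ from Appendix A of [9], in whose notation $\omega^{\rm CF}=(\gamma_A+\gamma_\alpha)/\alpha$. We take $\gamma_\phi^{\rm lin}$ from Section 5 of [5] and Section 3 of [6]. Those papers use $\xi=1-\alpha$ and the opposite sign for anomalous dimensions.

Let $\delta$ denote the difference from the Curci-Ferrari gauge value at the same $\alpha$. For $SU(3)$ we find

$$
\begin{aligned}
\delta\gamma_A={}&\tfrac98\lambda^2a^2+\left[\tfrac{837}{128}+\tfrac{81}{16}\zeta_3+\tfrac{297}{64}\alpha\right]\lambda^2a^3\\
&+\Big[\tfrac{5625}{64}+\tfrac{33885}{128}\zeta_3-\tfrac{1863}{32}\zeta_4-\tfrac{33345}{256}\zeta_5-\left(\tfrac{471}{64}+\tfrac{27}{16}\zeta_3-\tfrac{27}{16}\zeta_4\right)N_f\\
&\quad+\left(\tfrac{7857}{128}+\tfrac{2889}{128}\zeta_3-\tfrac{243}{64}\zeta_4+\tfrac{3105}{128}\zeta_5\right)\alpha+\left(\tfrac{3753}{256}+\tfrac{81}{128}\zeta_3+\tfrac{945}{256}\zeta_5\right)\alpha^2\\
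&\quad+\left(\tfrac{297}{128}-\tfrac{729}{256}\zeta_3+\tfrac{945}{256}\zeta_5\right)\lambda^2\Big]\lambda^2a^4+O(a^5),\\[4pt]
\delta\omega={}&\tfrac{189}{128}\lambda^2a^3+\Big[\tfrac{7425}{512}+\tfrac{3591}{128}\zeta_3+\tfrac{243}{128}\zeta_4-\tfrac{9855}{256}\zeta_5\\
&\quad+\left(\tfrac{2565}{512}-\tfrac{243}{64}\zeta_3+\tfrac{945}{256}\zeta_5\right)\alpha\Big]\lambda^2a^4+O(a^5),\\[4pt]
\delta\gamma_\psi={}&\lambda^2a^2+\left[\tfrac{27}8+\tfrac92\zeta_3+\tfrac{21}8\alpha\right]\lambda^2a^3\\
&+\Big[\tfrac{1267}{16}+159\zeta_3-\tfrac{387}8\zeta_4-\tfrac{705}8\zeta_5-\left(\tfrac{121}{12}+\zeta_3-\tfrac32\zeta_4\right)N_f\\
&\quad+\left(\tfrac{603}{16}+\tfrac{171}8\zeta_3-\tfrac{27}8\zeta_4\right)\alpha+\left(\tfrac{117}{16}-\tfrac34\zeta_3\right)\alpha^2\\
&\quad+\left(3-\tfrac98\zeta_3+\tfrac{55}{16}\zeta_5\right)\lambda^2\Big]\lambda^2a^4+O(a^5),
\end{aligned}\tag{5.2}
$$

and $\delta\gamma_c=2\alpha\,\delta\omega-\frac12\delta\gamma_A$. The expressions for an arbitrary colour group are in Appendix A.

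There are three further checks.

- At one loop $\omega=\frac14C_Aa$, and (2.7) reproduces the flow of both gauge parameters found in [10].
- Polynomiality of (5.1) requires the $O(\alpha)$ terms of $\gamma_\phi$, and the $O(\alpha^2)$ terms of $\gamma_A+2\gamma_c$, to be the same in the two gauges. The independent four loop gluon and ghost results of [4] and [9] satisfy this.
- The $\alpha^2\lambda^2$ graphs of $\mathcal U_R$ have too few vertices to form a wheel, so no $\zeta_5$ is expected in that term of $\gamma_\psi$. In (A.3) it does cancel, for both colour structures, between (4.10) and the published results.

## 6 Beyond four loops.

The arguments of Sections 2 and 3 hold to all orders. Evenness in $\lambda$ implies that at every loop order

$$
\gamma_\phi^{\rm CF}=\gamma_\phi^{\rm lin}+O(\alpha^2),\qquad (\gamma_A+\gamma_\alpha)^{\rm CF}=\tfrac14\left(\gamma_A^{\rm lin}+2\gamma_c^{\rm lin}-\frac\beta a\right)+O(\alpha^3).\tag{6.1}
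$$

The right sides are known at five loops for any colour group [7]. So the five loop field anomalous dimensions of the Curci-Ferrari gauge are determined through $O(\alpha)$, and the function $\gamma_A+\gamma_\alpha$ that fixes its gauge parameter renormalization through $O(\alpha^2)$.

The highest power of $\alpha$ is also accessible. At $\lambda=0$ the rules of (3.2) depend only on the products $p_i\cdot p_j-\frac12\alpha(\bar\kappa_i\kappa_j+\bar\kappa_j\kappa_i)$. In the Schwinger representation the Grassmann integrals supply $\alpha^L$ times the graph determinant, which lowers $d$ by two [19,12]. Then $Z_\perp$ and $Z_U$ are the constants of the principal chiral model in $2-2\epsilon$ dimensions. The first two terms of (3.2) also share one constant, so $\alpha_{\rm o}=\alpha/Z_\perp$.

For $SU(2)$ this is the $O(4)$ model, recently renormalized at five loops by Huang, Jin, Li and Liu [20]. With their coupling equal to $\alpha a/4$, their equations (4.1) and (4.2) reproduce the $\alpha^La^L$ terms of [9] for $L\le4$. They also give the $SU(2)$ coefficients of $\alpha^5a^5$,

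$$
\gamma_A=2\gamma_c=-2\gamma_\alpha=\frac{191}{384}+\frac{95}{128}\zeta_3-\frac{27}{256}\zeta_4,\qquad \gamma_\psi=\frac{135}{512}-\frac{27}{512}\zeta_3+\frac{63}{1024}\zeta_4 .\tag{6.2}
$$

## 7 Discussion.

We have determined the four loop $\overline{\rm MS}$ renormalization group functions of QCD throughout the two parameter family of covariant gauges. The Curci-Ferrari gauge functions of [9] and the linear gauge ones are the special cases $\lambda=0$ and $\lambda=\alpha$. The new ingredients are the degree bound, the identities (2.6) and the coefficients (4.10). The results allow the one loop study of the gauge parameter flow in [10] to be taken to four loops.

We have not obtained the complete five loop functions. The remaining powers of $\alpha$ in the Curci-Ferrari gauge need a direct computation, for which (6.1) and (6.2) provide checks. Extending the minimal momentum subtraction results of [9] to $\lambda\ne0$ would need finite parts of the propagators, which we have not computed.

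## A $\overline{\rm MS}$ scheme renormalization group functions.

For an arbitrary colour group, with $k_A$ and $k_\psi$ given by (4.10) and up to $O(a^5)$,

$$
\begin{aligned}
\delta\gamma_A={}&\tfrac18C_A^2\lambda^2a^2+\left[\tfrac{31}{128}+\tfrac3{16}\zeta_3+\tfrac{11}{64}\alpha\right]C_A^3\lambda^2a^3\\
&+\Big[\left(\tfrac{625}{576}+\tfrac{2035}{768}\zeta_3-\tfrac{23}{32}\zeta_4-\tfrac{265}{192}\zeta_5\right)C_A^4+\left(\tfrac{95}{32}\zeta_3-\tfrac{35}{32}\zeta_5\right)d_{AA}\\
&\quad-\left(\tfrac{157}{288}+\tfrac18\zeta_3-\tfrac18\zeta_4\right)C_A^3T_FN_f\\
&\quad+\left(\tfrac{97}{128}+\tfrac7{24}\zeta_3-\tfrac3{64}\zeta_4+\tfrac{55}{768}\zeta_5\right)C_A^4\alpha-\left(\tfrac1{16}\zeta_3-\tfrac{35}{32}\zeta_5\right)d_{AA}\alpha\\
&\quad+\left(\tfrac{139}{768}-\tfrac3{256}\zeta_3+\tfrac5{384}\zeta_5\right)C_A^4\alpha^2+\left(\tfrac3{32}\zeta_3+\tfrac5{32}\zeta_5\right)d_{AA}\alpha^2+k_A\lambda^2\Big]\lambda^2a^4,
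\end{aligned}\tag{A.1}
$$

$$
\begin{aligned}
\delta\omega={}&\tfrac7{128}C_A^3\lambda^2a^3\\
&+\Big[\left(\tfrac{275}{1536}+\tfrac{257}{1536}\zeta_3+\tfrac3{128}\zeta_4-\tfrac{115}{768}\zeta_5\right)C_A^4+\left(\tfrac{55}{64}\zeta_3-\tfrac{25}{16}\zeta_5\right)d_{AA}\\
&\quad+\left(\tfrac{95}{1536}+\tfrac1{512}\zeta_3+\tfrac5{384}\zeta_5\right)C_A^4\alpha-\left(\tfrac{15}{64}\zeta_3-\tfrac5{32}\zeta_5\right)d_{AA}\alpha\Big]\lambda^2a^4,
\end{aligned}\tag{A.2}
$$

$$
\begin{aligned}
\delta\gamma_\psi={}&\tfrac14C_FC_A\lambda^2a^2+\left[\tfrac9{32}+\tfrac38\zeta_3+\tfrac7{32}\alpha\right]C_FC_A^2\lambda^2a^3\\
&+\Big[\left(\tfrac{1267}{576}+\tfrac{419}{96}\zeta_3-\tfrac{43}{32}\zeta_4-\tfrac{35}{16}\zeta_5\right)C_FC_A^3+\left(\tfrac34\zeta_3-\tfrac{15}4\zeta_5\right)d_{FA}\\
&\quad-\left(\tfrac{121}{72}+\tfrac16\zeta_3-\tfrac14\zeta_4\right)C_FC_A^2T_FN_f+\left(\tfrac{67}{64}+\tfrac{19}{32}\zeta_3-\tfrac3{32}\zeta_4\right)C_FC_A^3\alpha\\
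&\quad+\left(\tfrac{13}{64}+\tfrac1{32}\zeta_3\right)C_FC_A^3\alpha^2-\tfrac34\zeta_3\,d_{FA}\alpha^2+k_\psi\lambda^2\Big]\lambda^2a^4 .
\end{aligned}\tag{A.3}
$$

## B Four loop integrals.

Let $G(m,n)$ be the massless one loop integral with indices $m$ and $n$. We normalize each loop so that $G(1,1)=1/\epsilon$, which does not affect $KR'$. Then

$$
G_k\equiv G(1,1+k\epsilon)=\frac{1-2\epsilon}{(k+1)\epsilon\,[1-(k+2)\epsilon]}\Big[1-2k(k+2)\big(\zeta_3+\tfrac32\zeta_4\epsilon\big)\epsilon^3+O(\epsilon^5)\Big].
$$

We quote two standard results [21,22]. One is $KR'W=5\zeta_5/\epsilon$. The other is the expansion of $G_0$ times the two loop self-energy with central index $\epsilon$,

$$
L_1=\frac1{3\epsilon^3}+\frac1{3\epsilon^2}+\frac1{3\epsilon}-\frac73+\frac{14}3\zeta_3+\left(-\frac{67}3+\frac{14}3\zeta_3+7\zeta_4\right)\epsilon+O(\epsilon^2).
$$

By infrared rearrangement, closing a subtracted self-energy $\sum b_k(p^2)^{-k\epsilon}$ with $1/p^4$ gives the counterterm $K\sum b_kG_k$. For $n$ nested bubbles this is

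$$
\Delta_n=K\Big[G_0\cdots G_{n-1}-\sum_{m=1}^{n-1}\Delta_m\,G_0\cdots G_{n-m-1}\Big].
$$

Thus $\Delta_1=1/\epsilon$, $\Delta_2$ is as in Section 3, and

$$
\Delta_3=\frac1{6\epsilon^3}-\frac1{2\epsilon^2}+\frac2{3\epsilon},\qquad \Delta_4=-\frac1{24\epsilon^4}+\frac1{4\epsilon^3}-\frac{19}{24\epsilon^2}+\frac5{4\epsilon}.
$$

*The integral (4.4).* By symmetry we may replace $\mathcal D$ by $2/y_{10}^2+2\sum_j1/y_{2j}^2$, with $j=0,1,3$. We have

$$
\frac{\partial}{\partial y_2^\mu}\big(y_{24}^\mu W\big)=\Big[d-3-\sum_j\frac{y_{24}^2-y_{4j}^2}{y_{2j}^2}\Big]W .
$$

The left side has no subdivergences and integrates to zero when the propagators are given masses. It therefore has no counterterm. The terms $y_{4j}^2W/y_{2j}^2$ with $j=1,3$ are nested bubbles, so

$$
KR'\big[\mathcal Dy_{24}^2W\big]=2KR'W+4\Delta_4+2KR'\Big[\frac{y_{40}^2}{y_{20}^2}W\Big]+2KR'\Big[\frac{y_{24}^2}{y_{10}^2}W\Big].\tag{B.1}
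$$

Cutting the line $y_{20}$ in the third term gives $L_1$. Its counterterm is

$$
\Delta_3'=K\big[L_1-\Delta_1G_0^2-2\Delta_2G_0\big]=\frac1{3\epsilon^3}-\frac2{3\epsilon^2}+\frac1{3\epsilon},
$$

and hence

$$
\begin{aligned}
KR'\Big[\frac{y_{40}^2}{y_{20}^2}W\Big]&=K\big[L_1G_3-\Delta_1G_0^2G_2-2\Delta_2G_0G_1-\Delta_3'G_0\big]\\
&=-\frac1{12\epsilon^4}+\frac1{3\epsilon^3}-\frac5{12\epsilon^2}+\frac{2\zeta_3-1}{2\epsilon}.
\end{aligned}\tag{B.2}
$$

For the last term of (B.1), cut the line $y_{10}$ and call the resulting self-energy $\Sigma$. The triangle rule [21] at $y_3$ equates $d-4$ with $2(y_{30}^2-y_{20}^2)/y_{23}^2$ under the integral. The $y_{30}^2$ term gives $-(1-2\epsilon)L_1$. In the $y_{20}^2$ term we use

$$
\int_{y_2}\frac{y_{24}^2}{y_{21}^2\,y_{23}^4}=\frac1{(y_{13}^2)^{1+\epsilon}}\left[\frac{1-\epsilon}{\epsilon}\,(y_{13}^2-y_{34}^2)+y_{14}^2\right].
$$

This gives

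$$
\epsilon\Sigma=(1-2\epsilon)L_1+\frac{1-\epsilon}\epsilon\,(H-G_0G_1)+G_0G',
$$

where $G'=G(1+\epsilon,1+\epsilon)=\frac{1-2\epsilon}{3\epsilon(1-4\epsilon)}[1+O(\epsilon^3)]$ and $H$ is the two loop self-energy with one outer index $\epsilon$. A second use of the triangle rule gives $\epsilon H=2G_2-G_1-\epsilon G'/(1-3\epsilon)$. Therefore

$$
\Sigma=\frac{1-2\epsilon}\epsilon L_1+\frac{2(1-\epsilon)}{\epsilon^3}(G_2-G_1)-\frac{2G'}{\epsilon(1-3\epsilon)}=2G_0G_1G_2-\frac2{3\epsilon}-\frac{16}3-8\zeta_3+O(\epsilon).
$$

Write $y_{24}^2=y_{21}^2+y_{41}^2-2y_{21}\cdot y_{41}$. The first two terms are nested bubbles and account for $2G_0G_1G_2$. The third has no subdivergence inside $\Sigma$. Thus

$$
KR'\Big[\frac{y_{24}^2}{y_{10}^2}W\Big]=2\Delta_4+\frac1{2\epsilon^2}-\frac1\epsilon\left(\frac{11}6+2\zeta_3\right).\tag{B.3}
$$

Substituting (B.2) and (B.3) in (B.1) gives (4.4).

*The integrals (4.5) and (4.6).* The factor $1/d$ must be included in the counterterm of any subgraph containing both $V_v$. In (4.5) write the numerator as $2p_3^2-2p_1\cdot p_2$, and let $r=2/d$. The first part factorizes and gives

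$$
K\big[r\Delta_2^2-2\Delta_2K(r\Delta_2)\big]=-\frac1{8\epsilon^4}+\frac3{16\epsilon^3}-\frac3{32\epsilon^2}+\frac1{64\epsilon}.
$$

In the second part only the bubbles are subdivergent. The vector integral over $p_2$ gives $E_k=(k+1)\epsilon G_k/(1+k\epsilon)$, so this part is

$$
K\Big\{\frac r{\epsilon^2}\big[E_1(G_3-G_2)-E_0(G_2-G_1)\big]\Big\}=\frac1{24\epsilon^3}-\frac1{48\epsilon^2}-\frac{17}{96\epsilon}.
$$

In (4.6) we have $\Pi_2=G_0G_1-\frac12G_0^2$ at $p^2=1$, and $K(\Pi_2/d)=1/(8\epsilon)$. The counterterm is

$$
K\Big\{\frac1\epsilon\Big[\frac{\Pi_2}d(G_3-G_2)-\frac{G_1-G_0}{8\epsilon}\Big]\Big\}=\frac5{96\epsilon^3}-\frac{17}{192\epsilon^2}+\frac1\epsilon\left(\frac{\zeta_3}{16}-\frac{49}{384}\right).
$$

*The prism with numerator $Y$.* There are no subdivergences, so the counterterm is $1/(4\epsilon)$ times the four dimensional integral with $y_{NS}$ fixed to a unit vector $e$. Invert about $y_S$, and let $w_i$ be the image of $y_i$ measured from the image of $y_N$. The denominator becomes $w_1^2w_2^2w_3^2\,w_{12}^2w_{23}^2w_{31}^2$, and $Y$ becomes $-w_2\!\cdot\!e/(w_2-e)^2$. The $w_1$ and $w_3$ integrals are the standard two loop self-energy, $6\zeta_3/w_2^2$. The remaining integral is

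$$
-6\zeta_3\int\frac{d^4w}{\pi^2}\,\frac{w\cdot e}{w^4\,(w-e)^2}=-6\zeta_3 .
$$

The counterterm is therefore $-3\zeta_3/(2\epsilon)$, as used in (4.7).
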